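\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ac}[1]{\overline{#1}^{\rm z}}
\newcommand{\fr}{\mathfrak}
\newcommand{\eps}{\varepsilon}

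\begin{document}

\title[Isometry groups in finite volume]{Isometry groups of complete indefinite manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 57S20, 22E40, 37C85}

\begin{abstract}
Let $M$ be a smooth pseudo-Riemannian manifold of signature $(p,q)$ and finite volume whose null geodesics are complete. We prove that every closed group of isometries of $M$, connected or not, virtually maps with amenable kernel onto a closed Zariski dense subgroup of a semisimple Lie group that embeds locally in $\OO(p,q)$. Hence the isometry group is linear modulo an amenable normal subgroup, and each of its subgroups is amenable or contains a non-abelian free group. A Lie group with trivial amenable radical is a closed group of isometries of such a manifold if and only if it is a closed group of isometries of a compact homogeneous one. The proof combines the holonomy of a locally homogeneous submanifold with a volume estimate along random walks.
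\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Which groups act by isometries on a pseudo-Riemannian manifold of finite volume? For connected groups a good deal is known. By Zimmer's embedding theorem \cite{Zi86}, a non-compact simple Lie group acting non-trivially on a compact manifold of signature $(p,q)$ embeds locally in $\OO(p,q)$; see \cite{Gr,BFM,An} for extensions. Baues, Globke and Zeghib \cite{BGZ1,BGZ2} studied the isometry Lie algebras of homogeneous spaces of finite volume in all signatures. For simply connected spaces they proved that the Levi factor is compact. The connected isometry group is then amenable, although it need not be compact.

These results depend on the adjoint representation and give no information on discrete groups. Cocycle superrigidity applies to special groups, such as lattices of higher rank, and Gromov \cite{Gr} observed that the isometry group of a compact manifold embeds coarsely in $\OO(p,q)$. The closest predecessor of our work is due to Frances \cite{Fr}. He showed that a finitely generated discrete group of isometries of a compact \emph{Lorentzian} manifold is virtually nilpotent or, up to finite groups, a discrete subgroup of some $\mathrm{PO}(1,k)$. We know of no earlier structure theorem for arbitrary discrete isometry groups in higher index; compare the survey \cite{Me}.

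Our main result is an embedding theorem in every signature, with no assumption of connectedness, homogeneity or analyticity. Call $M$ \emph{null complete} if all its null geodesics are defined on $\RR$.

\begin{mthm}\label{A}
Let $M$ be a null complete pseudo-Riemannian manifold of signature $(p,q)$ and finite volume, and let $G$ be a closed subgroup of $\Iso(M)$. There are an open subgroup $G_0$ of finite index in $G$, a connected semisimple Lie group $S$ with trivial center and no compact factors, and a continuous homomorphism $\rho:G_0\to S$, such that:
\begin{enumerate}
\item The kernel of $\rho$ is amenable.
\item The image of $\rho$ is closed and Zariski dense.
\item The Lie algebra of $S$ is isomorphic to a subalgebra of $\fr{so}(p,q)$.
\end{enumerate}
\end{mthm}

The group $S$ is trivial exactly when $G$ is amenable. For a discrete group $G$, even the existence of a non-trivial linear representation is part of the assertion. For subgroups that are not closed we obtain the following.

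\begin{mthm}\label{B}
For $M$ as in Theorem \ref{A}, $\Iso(M)$ has a finite-dimensional real representation whose kernel is amenable as a discrete group. Every subgroup of $\Iso(M)$ is amenable as a discrete group or contains a non-abelian free group.
\end{mthm}

So a group without non-trivial amenable normal subgroups can act faithfully on $M$ only if it is linear. This excludes $\Aut(F_n)$ for $n\geq3$ and all finitely generated non-amenable simple groups. Some of the latter embed quasi-isometrically in $\OO(2,2)$, so coarse geometry alone cannot exclude them (Example \ref{ex:BM}).

Theorem \ref{A} has a converse. For groups with trivial amenable radical it answers the opening question in the class of null complete manifolds, and it shows that homogeneous spaces already carry all the possible groups.

\begin{mthm}\label{C}
Let $G$ be a Lie group, possibly discrete, with no non-trivial closed amenable normal subgroup. The following are equivalent:
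\begin{enumerate}
\item $G$ is isomorphic to a closed group of isometries of a null complete pseudo-Riemannian manifold of finite volume.
\item $G$ is isomorphic to a closed subgroup of some $\SL_n(\RR)$.
\item $G$ is isomorphic to a closed group of isometries of a compact homogeneous pseudo-Riemannian manifold.
\end{enumerate}
\end{mthm}

The proofs apply equally to affine connections.

\begin{mthm}\label{D}
Let $M$ be a $d$-dimensional manifold with a complete affine connection and a finite measure of smooth positive density. Theorems \ref{A} and \ref{B} hold for the group of measure-preserving affine transformations of $M$, with $\fr{gl}_d(\RR)$ in place of $\fr{so}(p,q)$.
\end{mthm}

Two questions remain open. We do not know whether completeness can be dropped, and we do not determine the amenable kernel. In the compact Lorentzian case, Frances's theorem is stronger on both counts.

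The proof runs as follows. In Section \ref{sec:reduction} we restrict the action to a locally homogeneous submanifold of the frame bundle. Its holonomy group $\Pi$ is normal in the holonomy group $\Lambda$ of the lifted action, and in Section \ref{sec:holonomy} we obtain $\rho$ from the quotient of their Zariski closures. The difficulty is that a normal subgroup can be Zariski dense, so this quotient could be trivial. We show that if it is too small, then some loop reverses the Lyapunov directions of a random walk on $G$ (Section \ref{sec:walks}). Using such a loop, orbit segments of a diagonal flow on the frame bundle can be joined in pairs. If $G$ is not amenable, this produces more returning segments than a proper action of the structure group allows (Section \ref{sec:volume}).

Several ideas come from earlier work. The reduction is a form of Gromov's stratification, and the use of holonomy goes back to his representation theorem \cite{Gr}. The reversal is inspired by the properness criteria of Kobayashi \cite{TKo} and Benoist \cite{Be}, and the count by the lower bound for the critical exponent of a normal subgroup of a Kleinian group \cite{FS}. The use of free generators close to the identity in Section \ref{sec:main} follows Carri\`ere and Ghys \cite{CG}.

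\subsection*{Notations and conventions}
The manifold $M$ is connected, all structures are $C^\infty$, and Lie groups are second countable. We write $F^\circ$ for the identity component of a Lie group $F$, and $\ac{F}$ for the real Zariski closure of a linear group $F$. An endomorphism is \emph{split} if it is diagonalizable over $\RR$. Lebesgue or Haar measure of a set is written $|\cdot|$, and $c$ denotes positive constants that may change from line to line.

We use several times that the orbits of an open subgroup of a real algebraic group on a real variety are locally closed, so that the orbit space is countably separated \cite[Theorems 2.1.14 and 3.1.3]{Zi84}.

\section{Locally homogeneous submanifolds}\label{sec:reduction}

We treat Theorems \ref{A} and \ref{D} together. Let $d=\dim M$. Let $P$ be $\OO(p,q)$ or $\GL_d(\RR)$, with Lie algebra $\fr p$, and let $B\to M$ be the corresponding frame bundle. The canonical form and the connection form define a parallelism
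\[
\omega:TB\to\fr e=\RR^d\oplus\fr p .
\]
We identify $X\in\fr e$ with the vector field on which $\omega$ has the constant value $X$, and write $\pr:\fr e\to\RR^d$ for the projection. For $A\in\fr p$ the bracket of vector fields is $[A,(v,A')]=(Av,[A,A'])$. The group $G$ acts freely and properly on $B$, commutes with $P$ and preserves $\omega$; see \cite[Chapter I]{Ko} and \cite[Section 2.2]{Fr}.

\subsection{The reduction}

\begin{prop}\label{prop:Y}
There are a connected closed submanifold $Y\subseteq B$, a subspace $\fr k\subseteq\fr e$ and an open subgroup $G'$ of finite index in $G$ that preserves $Y$, such that:
\begin{enumerate}
\item $\omega(T_yY)=\fr k$ for all $y\in Y$, and $\fr k$ restricts to a Lie algebra of vector fields on $Y$.
\item $\fr h=\fr k\cap\fr p$ is the Lie algebra of an algebraic subgroup of $P$, whose identity component $H$ preserves $Y$.
\item $\fr h\cdot\RR^d\subseteq\pr(\fr k)$.
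\item $G'$ preserves an absolutely continuous probability measure $\mu$ on the manifold $O=Y/H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi_0:B\to\mathrm{Hom}(\wedge^2\fr e,\fr e)$ be the structure function $(X,X')\mapsto\omega([X,X'])$, and put $\Phi_{r+1}=(\Phi_r,d\Phi_r\circ\omega^{-1})$. These maps are $G$-invariant, and $P$-equivariant for rational representations of $P$. Choose $r$ such that $\Phi_r$ attains the largest rank that occurs for any index at any point. Let $B_0$ be the open set where it does so, and put $\Phi=\Phi_{r+1}$.

The value of $\Phi$ determines $d\Phi_r\circ\omega^{-1}$. So $B_0$ is a union of fibers of $\Phi$. On $B_0$ the maps $\Phi$ and $\Phi_r$ have the same constant rank. Hence for $\zeta\in\Phi(B_0)$ the fiber $\Phi^{-1}(\zeta)$ is a closed submanifold of $B$, and $\omega$ maps all its tangent spaces to one subspace $\fr k_\zeta$. This is a Lie algebra of vector fields on the fiber, because $\Phi_0$ is constant there. Moreover $\fr k_\zeta\cap\fr p$ is the Lie algebra of the stabilizer $P_\zeta$.

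Let $B_1\subseteq B_0$ be the open set where $\dim P_\zeta$ is minimal, and $M_1=B_1/P$. The injectively immersed submanifolds $O_\zeta=\Phi^{-1}(\zeta)/P_\zeta$ of $M_1$ are integral manifolds of a smooth distribution, given in frames by $\pr(\fr k_\zeta)$. Their components therefore form a foliation of $M_1$.

Let $f$ be a local first integral of this foliation, pulled back to $B_1$. By the constant rank theorem, $f$ is locally a smooth function of $\Phi_r$. So $Xf$ is locally a function of $\Phi$ for each $X\in\fr e$. For $A\in\fr k_\zeta\cap\fr p$ we get $A(Xf)=0$ on $\Phi^{-1}(\zeta)$. Since $Af$ vanishes identically, $[A,X]f=0$ on that fiber. Taking $X=(v,0)$ and all $f$ gives $Av\in\pr(\fr k_\zeta)$, which will be (3).

The $O_\zeta$ are the fibers of a $G$-invariant Borel map from $M_1$ to the countably separated space of $P$-orbits. Disintegrate the volume along this map. Almost every conditional measure is invariant under a countable dense subgroup of $G$, hence under $G$. It is also absolutely continuous on $O_\zeta$. Indeed, each $O_\zeta$ meets a foliation box in countably many plaques. By the Lusin--Novikov theorem, the box is a countable union of Borel sets, each a union of plaques from distinct fibers, and on each of these sets Fubini's theorem applies.

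Fix $\zeta$ with an invariant absolutely continuous conditional measure. Put $\fr k=\fr k_\zeta$ and $H=P_\zeta^\circ$, and lift the measure to the finite cover $\Phi^{-1}(\zeta)/H$ of $O_\zeta$. Let $O=Y/H$ be a component of positive mass. Only finitely many components have this mass, so the stabilizer $G'$ of $O$ is open and of finite index.
\end{proof}

We fix these data for the rest of the paper. The group $H$ acts freely and properly on $Y$. Its adjoint action on $\fr k$ is the restriction of the natural action of $P$ on $\fr e$. Let $m$ be the $G'$-invariant smooth measure on $Y$ defined by a basis of $\fr k$.

\subsection{Complete vector fields}
The fields in $\fr k$ need not be complete. A split element $A\in\fr h$ gives a decomposition
\[
\fr k=\fr n^-\oplus\fr z\oplus\fr n^+
\]
into the sums of the eigenspaces of $\ad A$ with negative, zero and positive eigenvalues. The subalgebra $\fr j$ generated by $A$, $\fr n^+$ and $\fr n^-$ is normalized by $\fr z$, so it is an ideal of $\fr k$. The next lemma is the only place where we use completeness of geodesics.

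\begin{lem}\label{lem:complete}
The fields in $\fr j$ are complete on $Y$, and they integrate to a right action of the simply connected Lie group with Lie algebra $\fr j$.
\end{lem}

\begin{proof}
By Palais's theorem \cite[Chapter IV, Theorem III]{Pa}, a finite-dimensional Lie algebra generated by complete vector fields integrates in this way. The field $A$ is complete, and $\fr n^\pm$ are exchanged on replacing $A$ by $-A$. So it suffices to treat $\fr n^+$.

Let $E\subseteq\RR^d$ be the sum of the positive eigenspaces of $A$. By Proposition \ref{prop:Y}(3), $\pr(\fr n^+)=E$. Choose an $A$-equivariant linear section $v\mapsto\hat v=(v,\Gamma(v))$ from $E$ to $\fr n^+$. Each $\Gamma(v)$ raises the eigenvalues of $A$. So the equation
\[
\dot v=-\Gamma(v)v
\]
on $E$ is triangular, and its solutions $v(t)$ exist for all time.

Fix $y\in Y$ and $v\in E$, and let $v(t)$ be the solution with $v(0)=v$. The geodesic whose initial velocity has coordinates $v$ in the frame $y$ is complete; in the metric case this holds because $E$ is totally isotropic. Let $\beta(t)$ be its horizontal lift starting at $y$, and solve $k^{-1}\dot k=\Gamma(v(t))$ in $P$ with $k(0)=e$. Then $k(t)^{-1}v=v(t)$, so the curve $y_v(t)=\beta(t)k(t)$ satisfies $\omega(\dot y_v)=\hat v(t)$. It stays in $Y$, since $Y$ is closed and the fields $\hat v(t)$ are tangent to it.

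Let $N$ be the simply connected nilpotent group with Lie algebra $\fr n^+$, and solve $u_v^{-1}\dot u_v=\hat v(t)$ in $N$ with $u_v(0)=e$. The map
\[
E\times(\fr n^+\cap\fr h)\to N,\qquad (v,V)\mapsto u_v(1)e^V,
\]
is a local diffeomorphism at the origin. It intertwines the contractions induced by $e^{-tA}$ on both sides, so it is a diffeomorphism. Define a smooth map $f:N\to Y$ by $f(u_v(1)e^V)=y_v(1)e^V$. The fields $(X,X)$, $X\in\fr n^+$, span a foliation of $N\times Y$. By construction the graph of $f$ lies in the leaf through $(e,y)$, and so it is tangent to the foliation. Hence $t\mapsto f(e^{tX})$ is an integral curve of $X$ through $y$, defined on $\RR$.
\end{proof}

Write $ye^X$ for the image of $y$ under the time-one map of $X\in\fr k$, where it is defined. A \emph{move} is a finite composition $\tau$ of such maps, taken on its natural open domain. It is an open embedding and commutes with $G'$. It acts on $\fr k$ by an automorphism $\tau_*$ in the connected group $\Inn(\fr k)$, and it multiplies $m$ by $|\det\tau_*|$. For $\tau(y)=ye^X$ we have $\tau_*=e^{-\ad X}$.

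\begin{lem}\label{lem:move}
Let $\tau$ be a move and $X\in\fr j$. If $\tau$ is defined at $y$, then it is defined at $ye^X$, and $\tau(ye^X)=\tau(y)e^{\tau_*X}$.
\end{lem}

\begin{proof}
As $\fr j$ is an ideal, we may assume $\tau(y)=ye^Z$. Put $j_t=\exp(e^{-t\ad Z}X)$. The curve $(ye^{tZ})j_t$, $0\leq t\leq1$, exists by Lemma \ref{lem:complete}, and its velocity is $\Ad(j_t)^{-1}Z+j_t^{-1}\frac{d}{dt}j_t$. In a Lie group with Lie algebra $\fr k$, this expression is the velocity of $e^{tZ}j_t=e^Xe^{tZ}$, so it equals $Z$. Our curve is thus the integral curve of $Z$ through $ye^X$.
\end{proof}

\section{The holonomy representation}\label{sec:holonomy}

The form $\ad\circ\,\omega$ on $Y$ satisfies the Maurer--Cartan equation. So on the universal cover there is a map $\delta:\widetilde Y\to\Inn(\fr k)$ with $\delta^{-1}d\delta=\ad\circ\,\omega$. Every lift $\tilde g$ of an element $g\in G'$ satisfies $\delta\circ\tilde g=\hol(\tilde g)\delta$, and $\hol$ is a homomorphism on the group of all lifts. Let $\Lambda\subseteq\GL(\fr k)$ be its image, and let $\Pi=\hol(\pi_1(Y))$, a normal subgroup of $\Lambda$.

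The coset $[y]=\Pi\,\delta(\tilde y)$ does not depend on the lift $\tilde y$ of $y\in Y$, and
\begin{equation}\label{eq:coset}
[gyh]=\hol(\tilde g)\,[y]\Ad(h)\qquad(g\in G',\ h\in H).
\end{equation}
Any two points of $\widetilde Y$ are joined by a chain of integral curves of fields in $\fr k$. Therefore
\begin{equation}\label{eq:loops}
\delta(\tilde y)^{-1}\,\Pi\,\delta(\tilde y)=\{\sigma_*\mid\sigma\text{ is a move with }\sigma(y)=y\}.
\end{equation}

Put $L=\ac\Lambda$ and $Q=L/\ac\Pi$. The group $Q$ is the image of a rational representation of $L$, and it is open in its Zariski closure. The holonomy induces a continuous homomorphism $G'\to Q$ with Zariski dense image. Let $G_0\subseteq G'$ and $L_0=\ac\Pi L^\circ\subseteq L$ be the preimages of $Q^\circ$.

Let $\fr r$ be the solvable radical of the Lie algebra $\fr q$ of $Q$, and let $\fr a\supseteq\fr r$ be the preimage of the sum of the compact simple ideals of $\fr q/\fr r$. Put
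\[
\fr s=\fr q/\fr a,\qquad S=\Inn(\fr s).
\]
The adjoint action gives a rational representation $\psi:L\to\Aut(\fr s)$, trivial on $\ac\Pi$. We define
\[
\rho:G_0\to S,\qquad\rho(g)=\psi(\hol(\tilde g)).
\]
Its image is Zariski dense.

\begin{prop}\label{prop:embed}
The Lie algebra $\fr s$ is isomorphic to a subalgebra of $\fr h$.
\end{prop}

\begin{proof}
Let $H'=\ac{\Ad(H)}\subseteq\GL(\fr k)$. Its Lie algebra is $\ad\fr h$, by Proposition \ref{prop:Y}(2). By \eqref{eq:coset}, the double coset $L[y]H'$ defines a $G_0$-invariant map from $O$ to a countably separated space. Disintegrating $\mu$, we find a $G_0$-invariant probability measure on the fiber over a single double coset $L\theta H'$.

Put $L_1=L\cap\theta H'\theta^{-1}$. On this fiber, $y\mapsto[y]H'$ is an equivariant map to $\Pi\backslash L/L_1$. Applying $\psi$, we obtain a $\rho(G_0)$-invariant probability measure on $\Aut(\fr s)/\ac{\psi(L_1)}$. Embed this space equivariantly in a projective space. The stabilizer of the measure has finite index in its Zariski closure \cite[Theorem 3.2.4]{Zi84}, so it contains $S$. By Poincar\'e recurrence, each unipotent one-parameter subgroup of $S$ fixes almost every point. Finitely many of these generate $S$, which is normal in $\Aut(\fr s)$. Hence $S\subseteq\ac{\psi(L_1)}$.

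So $\fr s$ is a quotient of a subalgebra of $\fr h$, and Levi's theorem gives the embedding.
\end{proof}

\section{A volume estimate}\label{sec:volume}

Let $y\in Y$ and let $A\in\fr h$ be split, possibly zero. We call $(y,A)$ \emph{reversible} if
\begin{enumerate}
\item[(R1)] $-A\in\Ad(H)A$, and
\item[(R2)] some move $\sigma$ satisfies $\sigma(y)=y$ and $\sigma_*\fr n^+\cap(\fr z\oplus\fr n^+)=0$.
\end{enumerate}
If $(y,A)$ is reversible and $k\in H$, then so is $(yk,\Ad(k)^{-1}A)$. Condition (R1) implies $\dim\fr n^+=\dim\fr n^-$ and $\tr\ad A=0$ on $\fr k$.

\begin{lem}\label{lem:cell}
For a reversible pair and $\sigma$ as in \textup{(R2)}, there are $X_1,X_2\in\fr n^+$ and a move $\tau$ with
\[
\sigma(z)=\tau(ze^{X_1})e^{X_2}\quad\text{and}\quad\tau_*A=-A .
\]
\end{lem}

\begin{proof}
Since $\ad A$ has positive eigenvalues on $\fr n^+$, we have $e^{\ad\fr n^+}A=A+\fr n^+$. Consider the $\theta\in\Inn(\fr k)$ for which $\theta\fr n^+$ is complementary to $\fr z\oplus\fr n^+$. For these, the affine space $\theta(A+\fr n^+)$ meets $\fr z\oplus\fr n^+$ in one point. Let $f(\theta)$ be the $\fr z$-component of that point. By Cramer's rule, $f$ is a quotient of analytic functions on the connected group $\Inn(\fr k)$.

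Choose $w\in\Ad(H)$ with $wA=-A$. The elements $e^{\ad X}w\,e^{\ad Z}e^{\ad X'}$, with $X,X'\in\fr n^+$ and $Z\in\fr z$, fill a neighborhood of $w$, and $f=-A$ on them. So $f=-A$ wherever it is defined. For $\theta=\sigma_*$ this gives $X_1,X_2\in\fr n^+$ with $e^{\ad X_2}\sigma_*e^{\ad X_1}A=-A$. Put $\tau(z)=\sigma(ze^{-X_1})e^{-X_2}$.
\end{proof}

For $R\geq0$ let $H_R=\{h\in H\mid\|h^{\pm1}\|\leq e^R\}$, using the operator norm on $\RR^d$. Give $\fr e$ the norm $\|v\|+\|A'\|$, so that $\|\Ad(h)\|\leq e^{2R}$ on $H_R$. Put
\[
a_n=e^{nA},\qquad\fr h^-=\fr h\cap\fr n^-,\qquad\chi=-\tr(\ad A|_{\fr h^-})\geq0 .
\]

\begin{lem}\label{lem:balls}
For each compact $K\subseteq Y$ there are a compact $K'\subseteq Y$ and a constant $c$ such that, for all $R\geq0$:
\begin{enumerate}
\item $KH_R\,e^X\subseteq K'H_R$ if $X\in\fr j$ and $\|X\|\leq e^{-2R}$.
\item $m(KH_R)\leq ce^{cR}$.
\item $|\{V\in\fr h^-\mid ze^{-V}\in KH_R\}|\leq ce^{cR}$ for every $z\in Y$.
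\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $K'=\{ye^X\mid y\in K,\ X\in\fr j,\ \|X\|\leq1\}$ and use $yhe^X=ye^{\Ad(h)X}h$.

For (2), note that the corresponding norm ball in $\GL_d(\RR)$ has Haar measure at most $ce^{cR}$. By a packing argument, $H_R$ is covered by $ce^{cR}$ sets $Wh$, with $W\subseteq H$ a fixed compact set and $h\in H_R$. Each such $h$ multiplies $m$ by at most $e^{cR}$.

For (3), let $V_0$ and $V$ lie in the given set. Since $H$ acts properly, $e^{V_0}e^{-V}\in H_{2R+c}$. Lebesgue measure on $\fr h^-$ is a bi-invariant Haar measure of the unipotent group $\exp\fr h^-$. The logarithm is polynomial on this group, so its intersection with $H_{2R+c}$ has measure at most $ce^{cR}$.
\end{proof}

The following estimate is the core of the proof. Its right-hand side does not depend on the number of terms in the sum.

\begin{prop}\label{prop:upper}
Let $(y_0,A)$ be reversible and let $G_1$ be a closed subgroup of $G_0$. Then $y_0$ has an open neighborhood $U$ with the following property. Let $K\subseteq Y$ be compact, let $0\leq R_n=o(n)$, and put
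\[
D_{g,n}=\{y\in U\mid gya_n\in KH_{R_n}\}.
\]
If $F_n\subseteq G_1$ is a finite set whose elements lie in distinct components of $G_1$, then
\[
\sum_{g\in F_n}m(D_{g,n})^2\leq e^{-2\chi n+o(n)} .
\]
\end{prop}

\begin{proof}
\emph{Step 1: averaging over moves.} Take $\sigma,\tau,X_1,X_2$ from Lemma \ref{lem:cell}. For $u=(X,Z,X')\in\fr n^+\times\fr z\times\fr n^+$ define the moves
\[
\tau_Z(y)=\tau(y)e^Z,\qquad\sigma_u(y)=\tau_Z(ye^X)e^{X'} .
\]
Then $(\tau_Z)_*A=-A$, and $\sigma_{u_0}=\sigma$ for $u_0=(X_1,0,X_2)$. Since $\tau_*\fr n^+=\fr n^-$, the derivative of $u\mapsto\sigma_u(y_0)$ at $u_0$ has image $e^{-\ad X_2}(\fr n^-\oplus\fr z)+\fr n^+=\fr k$.

By the inverse function theorem with parameters, there are a compact neighborhood $I$ of $u_0$ and a relatively compact open neighborhood $U$ of $y_0$ such that, for all $y\in U$, the map $u\mapsto\sigma_u(y)$ is defined on $I$, has uniformly bounded Jacobian, and has image containing $U$. Hence every Borel set $D\subseteq U$ satisfies
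\begin{equation}\label{eq:average}
\int_I m(D\cap\sigma_u^{-1}D)\,du=\int_D|\{u\in I\mid\sigma_u(y)\in D\}|\,dm(y)\geq c\,m(D)^2 .
\end{equation}
As $G_1$ acts freely and properly, we can shrink $U$ so that $gU\cap U=\emptyset$ for all $g\in G_1\setminus G_1^\circ$. Then the sets $gU$, $g\in F_n$, are disjoint. Summing \eqref{eq:average} over $F_n$, we find $u=(X,Z,X')\in I$, depending on $n$, for which
\begin{equation}\label{eq:Dn}
m(D_n)\geq c\sum_{g\in F_n}m(D_{g,n})^2,\quad\text{where}\quad D_n=\bigcup_{g\in F_n}g\,(D_{g,n}\cap\sigma_u^{-1}D_{g,n}).
\end{equation}
Moves commute with $G_1$. So for $y\in D_n$, both $ya_n$ and $\sigma_u(y)a_n$ lie in $KH_{R_n}$.

\emph{Step 2: joining the two segments.} Put $E=D_ne^Xa_n$, so that $m(E)=m(D_n)$, and consider the move
\[
T(z)=\tau_Z(za_{-n})\,a_n .
\]
For $z=ye^Xa_n\in E$ we have
\[
z=ya_n\exp(e^{-n\ad A}X),\qquad T(z)=\sigma_u(y)a_n\exp(-e^{-n\ad A}X').
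\]
Both arguments of $\exp$ decay exponentially in $n$, uniformly for $u\in I$. By Lemma \ref{lem:balls}(1), $E$ and $T(E)$ lie in $K'H_{R_n}$ for large $n$. Since $(\tau_Z)_*A=-A$,
\begin{equation}\label{eq:T}
T_*=e^{-n\ad A}(\tau_Z)_*\,e^{n\ad A}=(\tau_Z)_*\,e^{2n\ad A}.
\end{equation}
In particular $|\det T_*|$ is bounded away from zero.

\emph{Step 3: thickening along $\fr h^-$.} By \eqref{eq:T}, the set
\[
\mathcal V=\{V\in\fr h^-\mid\|T_*V\|\leq e^{-2R_n}\}
\]
has measure at least $e^{2\chi n-o(n)}$. Put $E^+=E\exp\mathcal V$. By Lemma \ref{lem:move}, $T$ is defined on $E^+$, and $T(ze^V)=T(z)e^{T_*V}$. By Lemma \ref{lem:balls}(1), $T(E^+)\subseteq K''H_{R_n}$ for a fixed compact set $K''$. As $T$ is injective, Lemma \ref{lem:balls}(2) gives $m(E^+)\leq e^{o(n)}$.

The elements of $\exp\fr h^-$ preserve $m$. So Lemma \ref{lem:balls}(3), applied to $K'$, yields
\[
|\mathcal V|\,m(E)=\int_{\mathcal V}m(Ee^V)\,dV=\int_{E^+}|\{V\in\mathcal V\mid ze^{-V}\in E\}|\,dm(z)\leq e^{o(n)} .
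\]
Thus $m(D_n)=m(E)\leq e^{-2\chi n+o(n)}$, and \eqref{eq:Dn} finishes the proof.
\end{proof}

\section{Random walks}\label{sec:walks}

In this section we show that $\rho$ cannot send a non-amenable set of elements close to the identity.

\begin{prop}\label{prop:gap}
For each $\vartheta\in(0,1)$ there is $\eps>0$ with the following property. Let $G_1$ be a closed subgroup of $G_0$, and let $\Sigma\subseteq G_1\setminus\{e\}$ be a non-empty finite symmetric set whose averaging operator on $\ell^2(G_1/G_1^\circ)$ has norm at most $\vartheta$. Then no non-empty relatively compact open set $\Omega\subseteq S$ satisfies
\begin{equation}\label{eq:almost}
|\rho(s)\Omega\setminus\Omega|\leq\eps|\Omega|\quad\text{for all }s\in\Sigma .
\end{equation}
\end{prop}

Put $\beta(t)=-t\log t-(1-t)\log(1-t)$, and choose $0<\eps<1/8$ so that
\begin{equation}\label{eq:kappa}
\kappa=e^{\beta(4\eps)}\vartheta^{1-4\eps}<1 .
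\end{equation}
For the rest of the section we assume that \eqref{eq:almost} holds, and we derive a contradiction.

\subsection{A truncated walk}
The derivative cocycle need not be integrable, so we confine the walk to a compact set. Choose a compact set $C\subseteq O$ with $\mu(C)\geq1-\eps$ on which $\mu$ has bounded density. The group $G_0$ acts on $O\times S$ by $g(x,b)=(gx,\rho(g)b)$, preserving the product of $\mu$ and Haar measure.

Draw $\xi_0$ from the normalized restriction of this measure to $C\times\Omega$. Independently, draw $s_1,s_2,\dots$ independently and uniformly from $\Sigma$. If $s_n\xi_{n-1}\in C\times\Omega$, put $t_n=s_n$. Otherwise put $t_n=e$ and call step $n$ \emph{rejected}. Set
\[
\xi_n=(x_n,b_n)=t_n\xi_{n-1},\qquad g_n=t_n\cdots t_1 .
\]
The law of $(\xi_0,t_1)$ is invariant under $(\xi,t)\mapsto(t\xi,t^{-1})$. So the chain is stationary and extends to all $n\in\ZZ$, with $g_0=e$ and $\xi_n=g_n\xi_0$. Its law is preserved by the time reversal $(\xi_n,g_n)\mapsto(\xi_{-n},g_{-n})$. Each step is rejected with probability at most $\eps/(1-\eps)+\eps\leq3\eps$. The elements $\rho(g_n)$ stay in the bounded set $\Omega\Omega^{-1}$.

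By a \emph{cocycle} we mean a Borel map $\alpha(g,x)$ into a linear group, defined for $x,gx\in C$, with $\alpha(g'g,x)=\alpha(g',gx)\alpha(g,x)$. We write $\alpha_n=\alpha(g_n,x_0)$.

\begin{lem}\label{lem:oseledets}
Let $\alpha$ be a cocycle with values in an open subgroup $F$ of a real linear algebraic group, and suppose $\alpha_1^{\pm1}$ are bounded. Almost surely there is a unique split endomorphism $A$ with
\[
\log\|(\alpha_ne^{nA})^{\pm1}\|=o(|n|)\qquad(n\to\pm\infty).
\]
It lies in the Lie algebra of $F$ and is conjugate to $-A$ under $F$.
\end{lem}

\begin{proof}
By the two-sided Oseledets theorem \cite{Os}, we can take for $-A$ the operator that acts on each Oseledets subspace by its exponent. Conversely, the growth rates in both time directions determine the eigenspaces and eigenvalues of $A$.

By Chevalley's theorem, $\ac F$ is the stabilizer of a line $\RR v$ in a rational representation of the ambient general linear group. By Birkhoff's theorem, $\frac1n\log\|\alpha_nv\|$ has the same limit for $n\to+\infty$ and for $n\to-\infty$. The same then holds for $\frac1n\log\|e^{-nA}v\|$. So $v$ is an eigenvector of $A$, and $A$ lies in the Lie algebra of $F$.

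The $F$-conjugacy class of $A$ is a shift-invariant random variable with values in a countably separated space. Up to null sets, such a variable is a function of the future, and also a function of the past. These are independent given $\xi_0$, so it is a function of $\xi_0$. Time reversal preserves $\xi_0$ and replaces $A$ by $-A$, which proves the last claim.
\end{proof}

Choose a Borel section $\tilde\iota:C\to\widetilde Y$ with relatively compact image. Let $\iota:C\to Y$ be its projection, and let $K$ be the closure of $\iota(C)$. Define two cocycles by
\[
g\,\iota(x)=\iota(gx)\,h(g,x),\qquad\lambda(g,x)=\delta(\tilde\iota(gx))\Ad(h(g,x))\,\delta(\tilde\iota(x))^{-1}.
\]
The first takes values in $H$. By \eqref{eq:coset}, $\lambda(g,x)\in\hol(\tilde g)\Pi$. So $\lambda$ takes values in $L_0$, and $\psi(\lambda_n)=\rho(g_n)$. Both cocycles satisfy the boundedness hypothesis of Lemma \ref{lem:oseledets}, because $H$ acts properly. Let $A_h\in\fr h$ be the endomorphism attached to $h$. By uniqueness, the one attached to $\lambda$ is
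\begin{equation}\label{eq:Alambda}
A_\lambda=\delta(\tilde\iota(x_0))\,(\ad A_h)\,\delta(\tilde\iota(x_0))^{-1}.
\end{equation}

\begin{lem}\label{lem:reversible}
Almost surely the pair $(\iota(x_0),A_h)$ is reversible.
\end{lem}

\begin{proof}
Condition (R1) is Lemma \ref{lem:oseledets} for $F=H$. For (R2) we use that lemma with $F=L_0$.

Let $\bar A\in\fr q$ be the image of $A_\lambda$. It is split. Since $\psi(\lambda_n)$ is bounded, $\bar A$ acts trivially on $\fr s$, so $\bar A\in\fr a$. As $\fr a/\fr r$ is compact semisimple, $\bar A\in\fr r$. The connected group $Q^\circ$ acts trivially on $\fr r/[\fr q,\fr r]$ and conjugates $\bar A$ to $-\bar A$. Hence $\bar A\in[\fr q,\fr r]$. Elements of this ideal are nilpotent in every representation, so $\bar A=0$.

Thus $A_\lambda$ lies in the Lie algebra of the normal subgroup $\ac\Pi$ of $L$. This ideal then contains all eigenspaces of $\ad A_\lambda$ in the Lie algebra of $L$ with non-zero eigenvalue. So $L_0$ is the product of $\ac\Pi$ and the centralizer of $A_\lambda$ in $L^\circ$. It follows that some element of $\ac\Pi$ conjugates $A_\lambda$ to $-A_\lambda$.

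By \eqref{eq:Alambda}, the Zariski closure of the group \eqref{eq:loops}, at $y=\iota(x_0)$, contains an element that maps $\fr n^+$ to $\fr n^-$. The condition $\theta\fr n^+\cap(\fr z\oplus\fr n^+)=0$ is Zariski open in $\theta$, so it holds for an element of the group \eqref{eq:loops} itself.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We first fix one reversible pair. Maximal split tori of a real algebraic group are conjugate \cite[Theorem 15.14]{Bo}. So every split element of $\fr h$ is conjugate under $H$ into one of finitely many abelian subalgebras that consist of split elements. By Birkhoff's theorem, the frequency of rejected steps is at most $3\eps$ with positive probability. Hence there are such a subalgebra $\fr t$, an event $\mathcal E$ of positive probability on which this frequency bound holds, and a measurable map $k:\mathcal E\to H$, with
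\[
A_1=\Ad(k)^{-1}A_h\in\fr t .
\]
Put $y=\iota(x_0)k$. By Lemma \ref{lem:reversible}, the law of $(y,A_1)$ on $\mathcal E$ has a reversible pair $(y_0,A)\in Y\times\fr t$ in its support. From now on $a_n$ and $\chi$ refer to this $A$. Let $U$ be given by Proposition \ref{prop:upper}. Choose compact neighborhoods $U'$ of $y_0$ in $Y$ and $W$ of $e$ in $H$ with $U'W\subseteq U$.

On $\mathcal E$ we have
\[
g_n\,y\,a_n=\iota(x_n)\,(h_ne^{nA_h})\,k\,e^{n(A-A_1)} .
\]
For every $\eta>0$, the conditions $y\in U'$ and $\|A-A_1\|<\eta$ hold together on a part of $\mathcal E$ of positive probability. Letting $\eta$ tend to zero slowly with $n$, we obtain a sequence $R_n=o(n)$ such that, for large $n$, with probability at least $1/n$:
\begin{itemize}
\item at most $4\eps n$ of the first $n$ steps are rejected, and
\item $x_0\in O_{g_n,n}$, where $O_{g,n}=C\cap\{zH\mid z\in U',\ gza_n\in KH_{R_n}\}$.
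\end{itemize}

For $J\subseteq\{1,\dots,n\}$, let $g_J$ be the product $s_n\cdots s_1$ with the factors indexed by $J$ omitted. For fixed $J$ it is independent of $x_0$. Since $g_n=g_J$ when $J$ is the set of rejected steps,
\begin{equation}\label{eq:union}
\frac{\mu(C)}n\leq\sum_{\#J\leq4\eps n}\mathbb E\,\mu(O_{g_J,n}) .
\end{equation}
This sum has at most $e^{\beta(4\eps)n}$ terms.

In each component of $G_1$ that contains a product of at most $n$ elements of $\Sigma$, choose such a product $g$ with $\mu(O_{g,n})$ maximal. Let $F_n$ be the set of chosen elements. The law of the component of $g_J$ has $\ell^2$-norm at most $\vartheta^{n-\#J}$. By the Cauchy--Schwarz inequality, each term of \eqref{eq:union} is at most
\[
\vartheta^{(1-4\eps)n}\Bigl(\sum_{g\in F_n}\mu(O_{g,n})^2\Bigr)^{1/2}.
\]
With \eqref{eq:kappa} this gives
\begin{equation}\label{eq:lower}
\sum_{g\in F_n}\mu(O_{g,n})^2\geq c\,n^{-2}\kappa^{-2n}.
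\end{equation}

It remains to pass from $O$ to $Y$. Let $W\subseteq H_R$, and form the sets $D_{g,n}$ of Proposition \ref{prop:upper} with $R_n+R$ in place of $R_n$. Exponential coordinates show that
\[
W_n=W\cap a_nWa_{-n}
\]
has left Haar measure at least $ce^{-\chi n}$. If $z\in U'$ and $gza_n\in KH_{R_n}$, then $zW_n\subseteq D_{g,n}$. On a compact subset of $Y$, the measure $m$ is comparable to the product of a smooth measure on $O$ and left Haar measure on the fibers. As $\mu$ has bounded density on $C$,
\[
m(D_{g,n})\geq c\,e^{-\chi n}\mu(O_{g,n}) .
\]
By \eqref{eq:lower}, $\sum_{g\in F_n}m(D_{g,n})^2\geq c\,n^{-2}\kappa^{-2n}e^{-2\chi n}$. Since $\kappa<1$, this contradicts Proposition \ref{prop:upper}.
\end{proof}

\section{The structure of isometry groups}\label{sec:main}

We can now prove the results of the introduction.

\begin{thmA}
Let $M$ be a null complete pseudo-Riemannian manifold of signature $(p,q)$ and finite volume, and let $G$ be a closed subgroup of $\Iso(M)$. There are an open subgroup $G_0$ of finite index in $G$, a connected semisimple Lie group $S$ with trivial center and no compact factors, and a continuous homomorphism $\rho:G_0\to S$, such that:
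\begin{enumerate}
\item The kernel of $\rho$ is amenable.
\item The image of $\rho$ is closed and Zariski dense.
\item The Lie algebra of $S$ is isomorphic to a subalgebra of $\fr{so}(p,q)$.
\end{enumerate}
\end{thmA}

\begin{proof}
Take $G_0$, $S$ and $\rho$ from Section \ref{sec:holonomy}. The image is Zariski dense, and (3) is Proposition \ref{prop:embed}.

Let $G_1$ be any closed subgroup of $\ker\rho$. Condition \eqref{eq:almost} holds trivially for subsets of $G_1$. By Kesten's criterion \cite{Ke}, a non-amenable discrete group has a finite symmetric subset such that every symmetric probability measure with this support acts on $\ell^2$ with norm less than one. So Proposition \ref{prop:gap} shows that $G_1/G_1^\circ$ is amenable.

In particular, $\ker\rho$ has an amenable group of components and contains no discrete non-abelian free subgroup. A non-amenable connected Lie group does contain such a subgroup: lift a Schottky subgroup from a non-compact simple quotient. So the identity component of $\ker\rho$ is amenable too, which proves (1).

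By Zariski density, $S_c=\rho(G_0^\circ)$ is a connected normal subgroup of $S$. Hence $S=S_c\times S_d$ and $\rho(G_0)=S_c\times\Delta$, with $\Delta$ Zariski dense in $S_d$. For (2) it suffices to show that $\Delta$ is discrete. Put $G_1=\rho^{-1}(S_d)$. Then $\rho$ maps $G_1$ onto $\Delta$ and is trivial on $G_1^\circ$.

Suppose that the identity component $S_1$ of the closure of $\Delta$ is non-trivial. It is normal in $S_d$, hence semisimple, and $\Delta\cap S_1$ is dense in it. By Breuillard and Gelander \cite[Theorem 1.1]{BG}, every dense subgroup of a connected semisimple Lie group contains a dense free subgroup. This free group has non-commuting pairs arbitrarily close to the identity, and each such pair freely generates a free group of rank two.

Lift such a pair to $G_1$, and let $\Sigma$ consist of the two lifts and their inverses. Its averaging operator on $\ell^2(G_1/G_1^\circ)$ has norm $\vartheta=\sqrt3/2$, whichever pair we chose. Fix a non-empty relatively compact open set $\Omega\subseteq S$. If the pair is close enough to the identity, then \eqref{eq:almost} holds. This contradicts Proposition \ref{prop:gap}.
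\end{proof}

\begin{thmB}
For $M$ as in Theorem \ref{A}, $\Iso(M)$ has a finite-dimensional real representation whose kernel is amenable as a discrete group. Every subgroup of $\Iso(M)$ is amenable as a discrete group or contains a non-abelian free group.
\end{thmB}

\begin{proof}
Let $G=\Iso(M)$. Induce $\rho:G_0\to\GL(\fr s)$ to $G$ and add the adjoint representation of $G$. The kernel $N$ of the sum is a closed subgroup of $\ker\rho$, so $N/N^\circ$ is amenable. The group $N^\circ$ is central in $G^\circ$, hence abelian. So $N$ is amenable as a discrete group.

By Tits's theorem \cite{Ti}, the image of any subgroup of $G$ is virtually solvable or contains a non-abelian free group. In the first case the subgroup is amenable. In the second case the free group lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Sections \ref{sec:reduction} to \ref{sec:walks} include the case $P=\GL_d(\RR)$, and the two preceding proofs make no further use of a metric.
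\end{proof}

\begin{thmC}
Let $G$ be a Lie group, possibly discrete, with no non-trivial closed amenable normal subgroup. The following are equivalent:
\begin{enumerate}
\item $G$ is isomorphic to a closed group of isometries of a null complete pseudo-Riemannian manifold of finite volume.
\item $G$ is isomorphic to a closed subgroup of some $\SL_n(\RR)$.
\item $G$ is isomorphic to a closed group of isometries of a compact homogeneous pseudo-Riemannian manifold.
\end{enumerate}
\end{thmC}

\begin{proof}
Assume (1) and apply Theorem \ref{A}. The map $\rho$ is open onto its closed image, so we may shrink $G_0$ and assume that it is normal in $G$. The finitely many conjugates of $\ker\rho$ are amenable and normal in $G_0$. The closure of their product is amenable and normal in $G$, hence trivial. So $\rho$ is a closed embedding. The induced representation is a closed embedding of $G$ in some $\GL_n(\RR)$, which is closed in $\SL_{n+1}(\RR)$. This gives (2).

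Assume (2). We may take $n\geq3$ odd. By Borel \cite{Bo63}, $\SL_n(\RR)$ has a cocompact lattice, and the Killing form makes the quotient a compact homogeneous pseudo-Riemannian manifold. The group $\SL_n(\RR)$ acts faithfully on it, since its center is trivial. Its homomorphism to the isometry group is proper, because its adjoint representation is proper. This gives (3).

Compact homogeneous pseudo-Riemannian manifolds are complete by Marsden's theorem \cite{Ma}, so (3) implies (1).
\end{proof}

We close with examples that illustrate the conclusions and the hypotheses.

\begin{example}
The flat torus $\RR^{p,q}/\ZZ^{p+q}$, with $p,q\geq1$ and $p+q\geq3$, has isometry group $\OO(p,q;\ZZ)\ltimes\mathrm T^{p+q}$. The linear part gives a homomorphism as in Theorem \ref{A}, with discrete image and $\fr s=\fr{so}(p,q)$. At the other extreme, the simply connected homogeneous spaces of \cite[Section 4]{BGZ2} have non-compact amenable connected isometry groups. So ``amenable'' cannot be replaced by ``compact'' in Theorem \ref{A}(1).
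\end{example}

\begin{example}\label{ex:BM}
Finitely generated linear groups are residually finite. So by Theorem \ref{B}, every isometric action on $M$ of a finitely generated non-amenable simple group is trivial. This applies to the simple groups of Burger and Mozes \cite{BM}. They are cocompact lattices in products of two trees, so they embed quasi-isometrically in the product of two hyperbolic planes, and hence in $\OO(2,2)$.

The group $\Aut(F_n)$, $n\geq3$, is not linear \cite{FP}. An amenable normal subgroup of it meets the inner automorphisms trivially, so it centralizes them and is trivial. Hence $\Aut(F_n)$ has no faithful isometric action on $M$.
\end{example}

\begin{example}
Finite volume is necessary. Every finitely generated group is the deck group of a covering of a closed Riemannian surface. The product of this covering with a flat indefinite torus is complete, and the group acts on it as a discrete group of isometries.
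\end{example}

\end{document}
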